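\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\NS}{NS}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\begin{document}

\title{Severi degrees of abelian and bielliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the number of irreducible curves of given geometric genus through general points of a complex abelian surface, for every surface, genus and homology class. In general this number differs from the reduced Gromov--Witten invariant, and we express it as an explicit signed sum over trees. We also solve the corresponding problem for bielliptic surfaces, where an additional sum over cycles appears. In that case curves are counted with their intersection multiplicity, and a floor decomposition shows that all multiplicities are one on a very general surface.
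\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

A \emph{Severi degree} of a surface is the number of reduced and irreducible curves of fixed class and geometric genus through as many general points as they have parameters. We determine these numbers for abelian and bielliptic surfaces, without restriction on the class or the genus.

\medskip

\textbf{Abelian surfaces.} J.~Bryan and N.~C.~Leung \cite{BL} solved the problem for the primitive class of a general abelian surface. Curves of genus two were counted in primitive classes in \cite{De,Go}, and in all classes by J.~Bryan, G.~Oberdieck, R.~Pandharipande and Q.~Yin \cite{BOPY}. L.~G\"ottsche's formula \cite{Go}, proved in \cite{KST,Tz}, applies when the number of nodes is small compared to the ampleness of the class.

In the remaining cases, the known answers are virtual. The reduced Gromov--Witten invariants with point insertions obey a multiple cover formula, conjectured by G.~Oberdieck \cite{Ob} and proved by T.~Blomme \cite{Bl2}.

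\medskip

\textbf{Bielliptic surfaces.} Here too the virtual problem has been solved: T.~Blomme \cite{Bl3} gave a floor diagram algorithm for the Gromov--Witten invariants with point insertions. To our knowledge, the Severi degrees were not known. A new difficulty is that curves lifting to the abelian cover move with one parameter more than expected.

\medskip

\textbf{Virtual and actual counts.} The two problems have different answers. Take four general points on a general principally polarized abelian surface $(A,\theta)$. The genus $4$ invariant in the class $2\theta$ is $72$. However, one can split the points into two pairs, pass a theta divisor through each pair, and glue these two curves at one of their intersection points. This produces $3\cdot 2^2\cdot 2=24$ reducible stable maps of genus $4$. The Severi degree is $48$. We describe all such contributions and show how to remove them.

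\subsection{Results}

Put $\sigma_1(m)=\sum_{d|m}d$ and $P(q)=\sum_{m\geqslant1}m\sigma_1(m)q^m$.

\medskip

\textbf{Abelian surfaces.} Let $\beta\neq0$ be an effective class on an abelian surface $A$. By \cite{BL,Bl2}, the reduced genus $g$ invariant with $g$ point insertions is
\begin{equation}\label{eq G}
G^A_{g,\beta}=g\sum_{k|\beta}k^{4g-3}\,\big[q^{\beta^2/2k^2}\big]P(q)^{g-1}.
\end{equation}
For $g\geqslant2$, let $N^A_{g,\beta}$ be the number of integral curves of class $\beta$ and geometric genus $g$ through $g$ general points. Given classes $\beta_1,\dots,\beta_k$, set
$$T(\beta_1,\dots,\beta_k)=\sum_{\text{trees on }\{1,\dots,k\}}\ \prod_{\text{edges }ij}\beta_i\cdot\beta_j .$$

\begin{theom}[\ref{thm abelian}]
For every abelian surface $A$, every effective class $\beta\neq 0$ and every $g\geqslant 2$,
$$N^A_{g,\beta}=\sum_{k\geqslant1}\frac{(-1)^{k-1}}{k!}\sum_{\substack{g_1+\dots+g_k=g\\ \beta_1+\dots+\beta_k=\beta}}\binom{g}{g_1,\dots,g_k}\,T(\beta_1,\dots,\beta_k)\prod_{i=1}^kG^A_{g_i,\beta_i},$$
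where $g_i\geqslant1$ and the $\beta_i$ are non-zero effective classes.
\end{theom}

In Picard rank one the sum has a closed form, and we find exactly when the Gromov--Witten invariant is enumerative (Corollary \ref{cor rank one}).

\medskip

\textbf{Bielliptic surfaces.} Let $\pi:A\to S$ be the canonical cover of a bielliptic surface, with Galois group $\Gamma$ of order $n$. Let $N^S_{g,\alpha}$ count the integral curves of class $\alpha\in H_2(S,\ZZ)$ and geometric genus $g$ through $g-1$ general points, among those that do not lift to $A$. Multiplicities and the convention in genus one are given in Definition \ref{def N}. Let $G^S_{g,\alpha}$ be the Gromov--Witten invariant with $g-1$ point insertions. We form the series
$$c_\beta=\sum_{g\geqslant1}G^A_{g,\beta}\frac{(nu)^g}{g!}\,Q^{\pi_*\beta},\qquad \xi=\frac1n\sum_\beta c_\beta\,\pi_*\beta,$$
and the endomorphism $H(x)=\sum_\beta c_\beta\,(\beta\cdot x)\,\beta$ of $\NS(A)_\QQ$ with power series coefficients.

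\begin{theom}[\ref{thm bielliptic}]
For every bielliptic surface $S$,
$$\sum_{g,\alpha}N^S_{g,\alpha}\frac{u^{g-1}}{(g-1)!}\,Q^\alpha e^{\alpha\cdot\xi}=\sum_{g,\alpha}G^S_{g,\alpha}\frac{u^{g-1}}{(g-1)!}\,Q^\alpha-\frac1{2n}\sum_{\gamma\in\Gamma\setminus\{1\}}\tr\big(\gamma\log(1+H)\big).$$
\end{theom}

The substitution $Q^\alpha\mapsto Q^\alpha e^{\alpha\cdot\xi}$ is invertible, so this identity determines every $N^S_{g,\alpha}$ from Gromov--Witten invariants. The curves that do lift to $A$ are counted by the first theorem, see Remark \ref{rem special}.

\medskip

\textbf{Multiplicities.} Bielliptic surfaces come in families $S_\tau$, where $\tau$ is the period of the Albanese curve.

\begin{theom}[\ref{thm immersed}]
For very general $\tau$, every curve counted by $N^{S_\tau}_{g,\alpha}$ with $g\geqslant2$ is immersed and has multiplicity one.
\end{theom}

The proof uses point conditions in stretched position, a device due to E.~Brugall\'e and G.~Mikhalkin \cite{BM}. Floors of genus one, and the Menelaus relation that they satisfy, are taken from \cite{Bl1}. They were used for bielliptic surfaces in \cite{Bl3}.

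\subsection{Further directions}

\textbf{K3 and Enriques surfaces.} Our results do not cover these surfaces. They contain rigid rational curves, whose singularities and multiple covers cannot be controlled by moving the points.

\textbf{Components.} We compute the total degrees of the Severi varieties. We do not determine their irreducible components.

\subsection{Plan of the paper}

\begin{itemize}[label=-]
\item Section \ref{sec setting} defines the enumerative problems.
\item Section \ref{sec maps} describes the stable maps through general points and their deformations.
\item Section \ref{sec formulas} proves the two formulas.
\item Section \ref{sec floors} proves the statement on multiplicities.
\item Section \ref{sec examples} contains examples and applications.
\end{itemize}

\medskip

\textit{Notations.} We work over $\CC$. Curve classes are effective and non-zero. Series in the symbols $Q^\alpha$ are completed with respect to the degree, and $[q^m]$ extracts a coefficient. Points are always general with respect to a fixed bound on the degrees of the curves involved.

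\section{Complex setting}\label{sec setting}

\subsection{The surfaces}

Let $X$ be abelian or bielliptic. It contains no rational curve. In the bielliptic case, $\pi:A\to X$ is the \'etale cyclic cover trivializing $K_X$. The surface $A$ is abelian, and the Galois group $\Gamma$ has order $n\in\{2,3,4,6\}$. It acts on the holomorphic $2$-form through a faithful character.

For $\gamma\neq1$ with linear part $\gamma_0$, the image of $1-\gamma_0$ is an elliptic curve $F_0\subset A$. Since $\gamma$ has no fixed point, it acts on $A/F_0$ by a non-zero translation. In the abelian case we put $A=X$ and $\Gamma=\{1\}$.

\begin{defi}
A map $f:C\to X$ from a connected nodal curve is \emph{special} if it lifts to $A$, and \emph{regular} otherwise. An integral curve is special or regular according to its normalization map.
\end{defi}

For smooth $C$, the map is special if and only if $f^*K_X$ is trivial. If all components of a nodal curve are special, each cycle of its dual graph has a \emph{holonomy} in $\Gamma$. The map is then special if and only if all holonomies are trivial.

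\subsection{Enumerative problems}

\begin{lem}\label{lem dim}
An irreducible family of integral curves of geometric genus $h$ in $X$ has dimension at most $h$ if its general member is special, and at most $h-1$ if it is regular. If it is special of dimension $h$, its general member is immersed.
\end{lem}

\begin{proof}
Let $f:C\to X$ be the normalization of a general member and $R$ its ramification divisor. The tangent space of the family injects into the sections of the normal sheaf modulo torsion \cite[\S3B]{HM}. This quotient is the line bundle $\omega_C\otimes f^*K_X^{-1}(-R)$. The bundle $\omega_C\otimes f^*K_X^{-1}$ has $h$ independent sections in the special case and $h-1$ in the regular case. The last claim holds because $\omega_C$ has no base point.
\end{proof}

\begin{defi}\label{def N}
Let $g\geqslant2$.
\begin{itemize}[label=-]
\item $N^A_{g,\beta}$ is the number of integral curves in $A$ of class $\beta$ and geometric genus $g$ through $g$ general points.
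\item For $S$ bielliptic, $N^S_{g,\alpha}$ counts the regular integral curves of class $\alpha$ and geometric genus $g$ through $g-1$ general points. The \emph{multiplicity} of such a curve is the length, at its normalization map, of the fiber of $\mathrm{ev}:\Mbar_{g,g-1}(S,\alpha)\to S^{g-1}$.
\end{itemize}
In genus one, $N^S_{1,\alpha}$ counts the regular maps $f$ of class $\alpha$ from smooth elliptic curves, with weights $1/|\mathrm{Aut}\,f|$.
\end{defi}

\begin{rem}\label{rem mult}
An immersed curve has multiplicity one. Indeed, its normal bundle $\omega_C\otimes f^*K_S^{-1}$ has no $H^1$. The moduli space is therefore smooth along regular immersions, and generic smoothness applies to $\mathrm{ev}$. Non-constant maps from elliptic curves are immersions, because they lift to affine maps of the universal covers. Hence the regular ones are reduced isolated points of the moduli space.
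\end{rem}

\subsection{Gromov--Witten invariants}

The space $\Mbar_{g,g}(A,\beta)$ carries a reduced perfect obstruction theory of virtual dimension $2g$, and its ordinary virtual class vanishes \cite{BOPY,KT}. The number $G^A_{g,\beta}$ is the degree of the reduced class over $A^g$. Formula \eqref{eq G} is the result of \cite{BL,Bl2} when $\beta^2>0$. When $\beta$ is $k$ times the class of an elliptic curve, it says that $G^A_{1,\beta}=\sigma_1(k)$ and that the other invariants vanish. This case is immediate from Corollary \ref{cor count} below.

The space $\Mbar_{g,g-1}(S,\alpha)$ has virtual dimension $2g-2$, and $G^S_{g,\alpha}$ is the degree of its virtual class over $S^{g-1}$. Special maps form an open and closed substack. The spaces of maps to $A$ form a finite \'etale cover of this substack, compatible with the obstruction theories. Its virtual class therefore vanishes, and \emph{only regular maps contribute to $G^S_{g,\alpha}$}.

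\section{Stable maps through general points}\label{sec maps}

Fix general points $x_1,\dots,x_m\in X$, where $m=g$ in the abelian case and $m=g-1$ in the bielliptic case. A \emph{solution} is a genus $g$ stable map of the given class sending its markings to these points. In the bielliptic case we also require it to be regular.

\subsection{Pieces}

\begin{defi}
Let $I\subset\{1,\dots,m\}$.
\begin{itemize}[label=-]
\item A \emph{special piece} through $I\neq\emptyset$ is the marked normalization of a special integral curve of genus $|I|$ through the points $x_i$, $i\in I$. If $|I|=1$, we also allow its connected \'etale covers, with a marked point above $x_i$.
\item A \emph{regular piece} through $I\neq\emptyset$ is the marked normalization of a regular integral curve of genus $|I|+1$ through these points. A regular piece through $\emptyset$ is a regular map from a smooth elliptic curve.
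\end{itemize}
\end{defi}

By Lemma \ref{lem dim}, there are finitely many pieces of bounded degree.

\begin{lem}\label{lem general}
Consider pieces through pairwise disjoint sets, at most one of them regular. Let $D_1,\dots,D_k$ be their images.
\begin{enumerate}[label=(\roman*)]
\item A point assigned to $D_j$ is a smooth point of $D_j$ and lies on no other image.
\item Any two of the pieces are transverse maps. Two special images meet only at smooth points of both. No three images have a common point.
\item If $\tilde f$ is a lift of a special piece and $\gamma\neq1$, then $\tilde f$ and $\gamma\tilde f$ are transverse.
\item A special piece has no automorphism and no first order deformation through its points.
\end{enumerate}
\end{lem}

\begin{proof}
The curves $D_j$, together with their points, vary in a product of families. By Lemma \ref{lem dim}, a component of this product that dominates the space of point configurations is generically finite over it. Proper closed conditions on such a component are therefore avoided. So we may take the $D_j$ to be independent general members of families of maximal dimension, with general points on them. This gives (i).

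A special family of maximal dimension is the image of a family on $A$ which is invariant under all translations. A general translate of a curve in $A$ misses any given finite set, has its singular points off any given curve, and is transverse to that curve. This gives (ii).

For (iii), let $\Phi(p,p')=\tilde f(p)-\gamma\tilde f(p')$. We must show that $0$ is a regular value of $\Phi$. Translating $\tilde f$ by $a$ adds $(1-\gamma_0)a$ to $\Phi$, so it suffices to show that a general point of $F_0$ is a regular value.

If $\tilde f$ is constant modulo $F_0$, then $\Phi^{-1}(F_0)$ is empty. Otherwise $\Phi^{-1}(F_0)$ is the fiber product of two finite covers of $A/F_0$, hence a reduced curve. The general fiber of its map to $F_0$ is finite and reduced, as required.

For (iv), a special piece of genus $h$ is an immersion with normal bundle $\omega_C$. No non-zero holomorphic form vanishes at $h$ general points. Finally, a deck transformation of an \'etale cover that fixes a point is trivial.
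\end{proof}

\subsection{Shape of the solutions}

\begin{prop}\label{prop shape}
Every irreducible component of a solution is a piece, and the two branches at each node have transverse images. In the abelian case the dual graph is a tree. In the bielliptic case one of the following holds:
\begin{itemize}
\item[(T)] the dual graph is a tree and exactly one piece is regular;
\item[(C)] all pieces are special, the dual graph has exactly one cycle, and its holonomy is non-trivial.
\end{itemize}
\end{prop}

\begin{proof}
Let $D_1,\dots,D_k$ be the irreducible components of the image, with geometric genera $h_j\geqslant1$. Let $r$ be the number of regular ones. Let $C_v$ be the normalized components of the source and $b$ the first Betti number of the dual graph. Lemma \ref{lem dim} gives
$$m\leqslant\sum_jh_j-r\leqslant\sum_vg(C_v)-r=g-b-r.$$
A regular map has $b+r\geqslant1$. Hence both inequalities are equalities, with $b+r=0$ in the abelian case and $b+r=1$ in the bielliptic case.

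The first equality says that each $D_j$ passes through the maximal possible number of points, and that these sets of points are disjoint. The second says that each $D_j$ is dominated by a single component, of genus $h_j$, and that contracted components are rational. Thus the non-contracted components are pieces. If $b=1$, they are all special, so the cycle has non-trivial holonomy.

Let $Z$ be a maximal connected contracted subcurve, with image $y$. It is a tree, since a cycle in $Z$ would have trivial holonomy. By stability, its markings and its points of attachment number at least three.
\begin{itemize}[label=-]
\item If $Z$ is attached at most once to each piece, this contradicts (i) and (ii) of Lemma \ref{lem general}.
\item If $Z$ is attached twice to the piece over $D_j$, then $b=1$ and all pieces are special. The holonomy is non-trivial, so $y$ is a singular point of $D_j$. By (i) and (ii), $y$ is not one of the $x_i$ and lies on no other image. A third attachment to the same piece would force $b\geqslant2$.
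\end{itemize}
So no component is contracted. Transversality at a node between two pieces is (ii). At a self-node the holonomy is non-trivial, and transversality is (iii).
\end{proof}

\subsection{Deformations}

The next lemma is an elementary form of the semi-regularity obstruction coming from a holomorphic $2$-form \cite{Bloch}.

\begin{lem}\label{lem nodes}
No node of a solution is smoothed in a deformation over a local Artin $\CC$-algebra.
\end{lem}

\begin{proof}
Let $z,w$ be linear coordinates on the universal cover of $A$. Near a node $e$, the deformed curve has equation $ss'=t_e$, and a local lift of the map reads
$$z=z_0+\sum_{i\geqslant1}(a_is^i+a'_is'^i),\qquad w=w_0+\sum_{i\geqslant1}(b_is^i+b'_is'^i).$$
The residue of $z\,dw$ on the branch with coordinate $s$ is
$$\rho_e=\sum_{i\geqslant1}i\,(a'_ib_i-a_ib'_i)\,t_e^i .$$
By transversality, $\rho_e$ is $t_e$ times a unit. It changes sign when the branches are exchanged. When the lift is changed by $\gamma$, it is multiplied by $\det\gamma_0$.

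Take a special piece, remove small discs around its nodes, and lift the deformed map to $A$. The forms $dz$ and $dw$ have zero periods on the boundary circles. Their other periods come from the lattice of $A$, so they are constant. Riemann's bilinear relation then shows that the sum of the $\rho_e$ over the branches of nodes on this piece is a constant. It vanishes at the closed point, hence it vanishes.

Removing special leaves of the dual graph one at a time, we get $\rho_e=0$ for every edge of a tree, and for every edge outside the cycle in case (C). Going around the cycle gives $\rho_e=\lambda\rho_e$, where $\lambda\neq1$ is the determinant of the holonomy. So every $t_e$ vanishes.
\end{proof}

\begin{defi}
A \emph{block} through $I$ is a stable map obtained by gluing special pieces along a tree, where the pieces pass through the parts of a partition of $I$.
\end{defi}

\begin{coro}\label{cor count}
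The number of blocks of class $\beta$ in $A$ through $g$ general points is $G^A_{g,\beta}$. The invariant $G^S_{g,\alpha}$ counts the solutions of type (C) with weight one, and those of type (T) with the multiplicity of their regular piece, divided by the order of their automorphism group.
\end{coro}

\begin{proof}
By Lemma \ref{lem nodes}, a deformation of a solution is a deformation of its pieces together with their gluing points. By transversality, the gluing points follow the pieces uniquely. So the fiber of $\mathrm{ev}$ has, at a solution, the product of the deformation spaces of the pieces through their points. Special pieces contribute reduced points by Lemma \ref{lem general}(iv).

In particular the fiber is finite, so the moduli space has its virtual dimension near each solution. The virtual class is the fundamental class there, and the contribution to the degree is the length of the fiber.
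\end{proof}

\section{Formulas for the Severi degrees}\label{sec formulas}

Two blocks through disjoint sets, of classes $\beta$ and $\beta'$, can be glued at exactly $\beta\cdot\beta'$ pairs of points. By Lemma \ref{lem general}, these points are neither markings nor nodes, and are not used when gluing to a third block. The same holds for a block and a regular piece.

\begin{theo}\label{thm abelian}
For $g\geqslant 2$ one has
$$N^A_{g,\beta}=\sum_{k\geqslant1}\frac{(-1)^{k-1}}{k!}\sum_{\substack{g_1+\dots+g_k=g\\ \beta_1+\dots+\beta_k=\beta}}\binom{g}{g_1,\dots,g_k}\,T(\beta_1,\dots,\beta_k)\prod_{i=1}^kG^A_{g_i,\beta_i}.$$
\end{theo}

\begin{proof}
By Corollary \ref{cor count}, the $k$-th term without its sign counts the following data: an unordered partition of the points into $k$ parts, a block through each part, and a gluing of these blocks along a tree. Equivalently, it counts solutions with a chosen set of $k-1$ nodes.

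A solution with $e$ nodes thus contributes $\sum_j(-1)^j\binom ej$. This is zero unless $e=0$. For $g\geqslant2$, the solutions without nodes are the normalizations of the curves counted by $N^A_{g,\beta}$.
\end{proof}

\begin{theo}\label{thm bielliptic}
With $\xi$ and $H$ as in the introduction, one has
$$\sum_{g,\alpha}G^S_{g,\alpha}\frac{u^{g-1}}{(g-1)!}\,Q^\alpha=\sum_{g,\alpha}N^S_{g,\alpha}\frac{u^{g-1}}{(g-1)!}\,Q^\alpha e^{\alpha\cdot\xi}+\frac1{2n}\sum_{\gamma\neq1}\tr\big(\gamma\log(1+H)\big).$$
\end{theo}

\begin{proof}
All series are exponential generating series in the marked points. We show that the two terms on the right count the solutions of types (T) and (C) respectively.

A set of $h$ points of $S$ has $n^h$ lifts to $A$. Hence $c_\beta$ is the series of blocks in $S$ equipped with a lift of class $\beta$. Each block in $S$ has exactly $n$ lifts.

\smallskip

\emph{Type (T).} Such a solution consists of a regular piece, of some class $\alpha$, and an unordered collection of blocks, each glued to it once. The series for one glued block is $\frac1n\sum_\beta c_\beta\,(\alpha\cdot\pi_*\beta)=\alpha\cdot\xi$. The series for a collection is thus $e^{\alpha\cdot\xi}$. If the regular piece has genus one, its automorphism group acts on the gluing data, and the stabilizers are the automorphism groups of the solutions. This agrees with the weights in Definition \ref{def N}.

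\smallskip

\emph{Type (C).} Choose $k\geqslant1$ nodes on the cycle and cut them. This leaves $k$ blocks in a cyclic order. Choose also a first block and an orientation, which can be done in $2k$ ways, and a lift $\tilde f_i$ of each block, which can be done in $n^k$ ways.

The $i$-th chosen node is then a pair $(p,p')$ with $\tilde f_i(p)=\gamma_i\tilde f_{i+1}(p')$ for a unique $\gamma_i\in\Gamma$, indices being taken modulo $k$. The holonomy is $\gamma_1\cdots\gamma_k$. If it is non-trivial, Lemma \ref{lem general} shows that there are $\beta_i\cdot\gamma_i\beta_{i+1}$ such pairs, where $\beta_i$ is the class of $\tilde f_i$.

Conversely, every choice of such pairs gives a solution. Indeed, two gluings could only share a point of the source if they joined the same two pieces over the same point of $S$. The resulting cycle would have trivial holonomy, by Lemma \ref{lem general}(ii).

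The operator $H$ commutes with $\Gamma$, because $c_{\gamma\beta}=c_\beta$. So the series of solutions with $k$ chosen nodes on the cycle is
$$\frac1{2kn^k}\sum_{\gamma_1\cdots\gamma_k\neq1}\tr(H\gamma_1\cdots H\gamma_k)=\frac1{2kn}\sum_{\gamma\neq1}\tr(\gamma H^k).$$
Multiply by $(-1)^{k-1}$ and sum over $k$. A solution whose cycle has $e$ nodes is counted $\sum_{k\geqslant1}(-1)^{k-1}\binom ek=1$ time. The sum is the logarithmic term of the statement.
\end{proof}

\begin{rem}\label{rem special}
Let $g\geqslant2$. An integral genus $g$ curve in $A$ through lifts of $g$ general points of $S$ maps birationally to its image, since that image has genus at least $g$ by Lemma \ref{lem dim}. Hence the number of special integral curves in $S$ of genus $g$ and class $\alpha$ through $g$ general points is
$$n^{g-1}\sum_{\pi_*\beta=\alpha}N^A_{g,\beta}.$$
\end{rem}

\section{Floor decomposition and multiplicities}\label{sec floors}

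Every bielliptic surface can be written $S_\tau=(\CC\times F)/(\ZZ+\tau\ZZ)$. Here $F$ is an elliptic curve, and the lattice acts on $\CC$ by translations and on $F$ through a finite group. We choose the basis of the lattice so that $1$ acts on $F$ by a translation. Then $\tau$ acts with linear part a primitive $n$-th root of unity $\chi$. We keep $F$ and this action fixed and let $\tau$ vary.

\begin{theo}\label{thm immersed}
Let $\tau$ be very general and $g\geqslant2$. Every regular map from a smooth genus $g$ curve to $S_\tau$ through $g-1$ general points is an immersion. In particular, every curve counted by $N^{S_\tau}_{g,\alpha}$ has multiplicity one.
\end{theo}

The last assertion follows from the first by Remark \ref{rem mult}. Dividing $F$ by the translation attached to $1$ gives an \'etale quotient of $S_\tau$. This affects neither regularity nor immersedness, so we assume that this translation is trivial.

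\subsection{The degeneration}

Suppose that the theorem fails. The surfaces form an algebraic family over a modular curve, so it fails in some fixed class for the generic member. Near a cusp, after a base change, the family is
$$S_t=(\CC^*\times F)\big/\big\langle(\zeta,w)\mapsto(t^g\zeta,\chi w)\big\rangle .$$
Let $K=\QQ(\chi)$, so that $F\otimes\QQ$ is a $K$-vector space. Choose points
$$x_i(t)=(\zeta_it^i,w_i),\qquad 1\leqslant i\leqslant g-1,$$
with $(\zeta_i,w_i)$ very general. In particular, the $w_i$ are linearly independent over $K$.

Allowing fractional powers of $t$, we get regular maps $f_t:C_t\to S_t$ through these points which are not immersions, and which depend meromorphically on $t$ at $0$. Let $\mathcal C$ be the stable model of the marked curves $C_t$, and let $\Lambda$ be the dual graph of its central fiber.

After blowing up $\mathcal C$, the map to $\CC^*/t^{g\ZZ}$ extends to a model of this curve whose central fiber is a cycle of rational curves. Pulling back the universal cover of this cycle gives a $\ZZ$-cover of $\mathcal C$, which is induced by a $\ZZ$-cover of $\Lambda$. On this cover, $\zeta$ is a meromorphic function, invertible outside $t=0$. The map $w$ to $F$ is holomorphic, because $\mathcal C$ has rational singularities and $F$ contains no rational curve.

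Along a component $C_v$ we write $\zeta=t^{a_v}(\zeta_v+o(1))$, where $\zeta_v$ is a non-zero rational function. Its zeros and poles lie at the nodes. We call $a_v\in\QQ/g\ZZ$ the \emph{height} of $v$. The components carrying the markings have pairwise distinct heights.

The \emph{slope} $m_e$ of an edge $e$ oriented away from $v$ is the order of $\zeta_v$ at the node. Near this node, $\zeta$ equals $t^{a_v}s^{m_e}$ times a unit, where $s$ is a coordinate on $C_v$. Reversing $e$ therefore changes the sign of $m_e$, and an edge of slope zero joins vertices of the same height. The slopes at each vertex add up to zero.

\begin{defi}
A \emph{floor} is a component on which $w$ is not constant. An \emph{elevator} is a connected component of the topological space obtained from $\Lambda$ by deleting the floor vertices. It is \emph{active} if it contains an edge of non-zero slope.
\end{defi}

Abel's theorem, applied to the divisor of $\zeta_v$, gives the Menelaus relation
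\begin{equation}\label{eq menelaus}
\sum_{e\text{ at }v}m_e\,w(e)=0\quad\text{in }F,
\end{equation}
where $w(e)$ is the value of $w$ at the node; compare \cite{Bl1}.

\subsection{Twisted cycles}

The $\ZZ$-cover and the root of unity $\chi$ define a rank one $K$-local system $\LL$ on $\Lambda$. It is non-trivial because $f_t$ is regular. Hence $H_1(\Lambda,\LL)$ has dimension $b_1(\Lambda)-1$. We call its elements \emph{twisted cycles}.

Let $U\subset H_1(\Lambda,\LL)$ consist of the twisted cycles of the form $(m_ey_e)_e$, where $y$ is a flat section of $\LL$ on each elevator.

\begin{lem}\label{lem tight}
\begin{enumerate}[label=(\alph*)]
\item The floors have genus one and the other components are rational.
\item The floors have distinct heights. No marking on an active elevator has the height of a floor.
\item $U=H_1(\Lambda,\LL)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell:F\otimes\QQ\to K$ be linear. By \eqref{eq menelaus}, the values $y_e=\ell(w(e))$ define an element of $U$. The values $\ell(w_i)$ can be chosen freely. So at most $\dim U$ markings lie on active elevators.

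Since $\LL$ is non-trivial, some edge has non-zero slope. An inactive elevator is therefore adjacent to a floor, and has the same height as that floor. So each of the remaining markings has the height of a floor. As the markings have distinct heights, we get
$$g-1\leqslant\#\{\text{floors}\}+\dim U\leqslant\sum_vg(C_v)+b_1(\Lambda)-1=g-1 .$$
All three assertions follow from equality.
\end{proof}

\begin{lem}\label{lem zero}
Every edge of slope zero joins a floor to a component which is not a floor. Every component which is not a floor has a branch of non-zero slope.
\end{lem}

\begin{proof}
By (c), twisted cycles vanish on edges of slope zero. A closed path of such edges lifts to the $\ZZ$-cover, so it would be a twisted cycle. Hence these edges form a forest. By (b), each tree of this forest contains at most one floor. It also carries at most one marking.

Let $Z$ be a maximal set of non-floor vertices connected by edges of slope zero. We claim that at most one vertex of $Z$ has a branch of non-zero slope. Suppose that $v$ and $v'$ both do, and let $e$ be an edge of the path joining them in $Z$.

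Deleting $e$ does not change $H_1(\Lambda,\LL)$. Comparing Euler characteristics, we find a non-zero flat section $y$ on $\Lambda\setminus e$. Then $my$ is a twisted cycle. By (c), it equals $my'$ for a section $y'$ which is flat on the elevators. The sections $y$ and $y'$ agree at $v$ and at $v'$, so $y$ extends flatly across $e$. This contradicts the non-triviality of $\LL$, and proves the claim.

Now suppose that some vertex of $Z$ has only branches of slope zero. Take a maximal connected set of such vertices. It is a rational tree. It has at most one edge to a floor, at most one edge to the rest of $Z$, and at most one marking. Stability requires all three. The marking then lies on an active elevator at the height of a floor, contradicting (b). So $Z$ is a single vertex, and it has a branch of non-zero slope.
\end{proof}

\begin{lem}\label{lem two}
A component which is not a floor has exactly two branches of non-zero slope.
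\end{lem}

\begin{proof}
It has at least two, since its slopes add up to zero. Suppose that $v$ has $r\geqslant3$ such branches, with slopes $m_1,\dots,m_r$. Let $\Lambda'$ be the subgraph of edges of non-zero slope. Group the $r$ branches into classes, according to the connected components of $\Lambda'\setminus\{v\}$. The slopes in a class add up to zero, so each class has at least two elements.

Restrict the twisted cycles of $\Lambda'$ to these branches. The result is the subspace $R\subset K^r$ defined by:
\begin{itemize}[label=-]
\item the equation $\sum_{i=1}^r c_i=0$;
\item one equation $\sum_{i\in J}\chi_ic_i=0$ for each class $J$ on whose component $\LL$ is trivial, the $\chi_i$ being roots of unity.
\end{itemize}
Thus $\dim R\geqslant r-1-\lfloor r/2\rfloor\geqslant1$. By (c), $R$ is the line spanned by $(m_i)$. It follows that there is one class of size three or two classes of size two. Moreover, every class gives an equation, and all the equations are independent.

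On each class $J$ we now have $\sum_J m_i=\sum_J\chi_im_i=0$, with all $m_i$ non-zero. Since a line meets a circle in at most two points, the $\chi_i$ for $i\in J$ are equal. But then the first equation follows from the others, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm immersed}]
We check that $f_t$ is an immersion near each point of the central fiber, for small $t\neq0$.
\begin{itemize}[label=-]
\item A floor is an \'etale cover of $F$, so $dw$ does not vanish on it.
\item On any other component, $\zeta_v$ has a single zero and a single pole, by Lemma \ref{lem two}. So $d\log\zeta_v$ does not vanish.
\item At a node of non-zero slope, $d\log\zeta$ generates the relative dualizing sheaf.
\item At a node of slope zero, the map $(t^{-a_v}\zeta,w)$ is holomorphic. By Lemma \ref{lem zero}, one branch has $dw\neq0$, and the other has $dw=0$ and $d\zeta_v\neq0$. The map is thus unramified on the central fiber, hence on nearby fibers.
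\end{itemize}
By compactness, $f_t$ is an immersion for small $t\neq0$. This contradicts the choice of $f_t$.
\end{proof}

\section{Examples and applications}\label{sec examples}

\subsection{Picard rank one}

\begin{coro}\label{cor rank one}
Suppose that $\NS(A)=\ZZ\theta$, with $\theta$ ample and $\theta^2=2d$. Then
$$\sum_{g\geqslant2}N^A_{g,m\theta}\frac{u^g}{g!}=-\frac1{2dm^2}\,[x^m]\exp\Big(-2dm\sum_{g,l}l\,G^A_{g,l\theta}\frac{u^g}{g!}x^l\Big).$$
Moreover, $N^A_{g,m\theta}<G^A_{g,m\theta}$ if $m\geqslant2$ and $4\leqslant g\leqslant d(m-1)^2+d+2$. In all other cases the two numbers are equal.
\end{coro}

\begin{proof}
Cayley's formula gives $T(m_1\theta,\dots,m_k\theta)=(2d)^{k-1}m^{k-2}\prod m_i$, where $m=\sum m_i$. Inserting this in Theorem \ref{thm abelian} yields the identity.

The difference $G^A_{g,m\theta}-N^A_{g,m\theta}$ is the number of reducible solutions. One exists if and only if the points can be shared between two blocks, of classes $l\theta$ and $(m-l)\theta$. By \eqref{eq G}, blocks of genus $h$ and class $l\theta$ exist exactly when $2\leqslant h\leqslant dl^2+1$. The resulting range for $g$ is largest when $l=1$.
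\end{proof}

\subsection{Fixed linear systems}

\begin{coro}\label{cor degree}
Let $L$ be an ample line bundle of class $\beta$ on $A$, and let $g\geqslant2$. Let $V\subset|L|$ be the union of the $(g-2)$-dimensional components of the variety of integral curves of geometric genus $g$. Then
$$\deg\overline V=\frac{\beta^2}{2g(g-1)}\,N^A_{g,\beta}.$$
\end{coro}

\begin{proof}
On $\overline V\times A$, the condition $x\in C+a$ defines a divisor of class $h+\beta$, where $h$ is the hyperplane class. For $g$ general points, these divisors meet transversally inside $V\times A$, in $\binom g2\beta^2\deg\overline V$ points. Each curve of class $\beta$ can be written as $C+a$ with $C\in|L|$ in exactly $(\beta^2/2)^2$ ways.
\end{proof}

\subsection{Concrete computations}

\begin{expl}
For a principally polarized abelian surface of Picard rank one, we obtain the following values.
$$\begin{array}{c|ccccccccc}
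g&2&3&4&5&6&7&8&9&10\\ \hline
G_{g,2\theta}&120&180&72&5&&&&&\\
N_{g,2\theta}&120&180&48&5&&&&&\\ \hline
G_{g,3\theta}&720&12960&97344&196560&146340&46536&6720&432&10\\
N_{g,3\theta}&720&12960&91584&182160&139140&45696&6720&432&10
\end{array}$$
For $|2\theta|$, Corollary \ref{cor degree} gives the degrees $16$, $120$ and $240$ in genus $4$, $3$ and $2$. These values can be checked on the Kummer quartic, whose plane sections pull back to the members of $|2\theta|$. It has $16$ nodes, $120$ pairs of nodes, and $\binom{16}3-16\binom63=240$ triples of nodes not contained in a trope. The Gromov--Witten invariant would give $24$ instead of $16$.
\end{expl}

\begin{expl}
Let $S$ be the quotient of $A=E\times F$ by $(z,w)\mapsto(z+\varepsilon,-w)$, where $\varepsilon$ has order two and $E,F$ are not isogenous. Take $\alpha=\pi_*(E+F)$. The invariants involved are $G^A_{1,E}=G^A_{1,F}=1$ and $G^A_{2,E+F}=2$.

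The coefficient of $Q^\alpha$ is $8u^2$ both in $\tr H$ and in $\tr H^2$. The logarithmic term of Theorem \ref{thm bielliptic} therefore contributes $\frac14(8-4)u^2=2\cdot\frac{u^2}{2!}$. These two solutions of genus $3$ are easy to see. Each consists of the image of a translate of $E$ through one of the two points and the image of a translate of $F$ through the other, glued at both of their intersection points.
\end{expl}

\begin{thebibliography}{99}

\bibitem{Bloch} S.~Bloch, \emph{Semi-regularity and de Rham cohomology}, Invent. Math. 17 (1972).

\bibitem{Bl1} T.~Blomme, \emph{Floor diagrams and enumerative invariants of line bundles over an elliptic curve}, arXiv:2112.05439.

\bibitem{Bl2} T.~Blomme, \emph{Tropical curves in abelian surfaces III: pearl diagrams and multiple cover formulas}, arXiv preprint (2022); \emph{A short proof of the multiple cover formula for point insertions}, arXiv preprint (2025).

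\bibitem{Bl3} T.~Blomme, \emph{Gromov--Witten invariants of bielliptic surfaces}, arXiv preprint (2024).

\bibitem{BM} E.~Brugall\'e and G.~Mikhalkin, \emph{Enumeration of curves via floor diagrams}, C. R. Math. Acad. Sci. Paris 345 (2007).

\bibitem{BL} J.~Bryan and N.~C.~Leung, \emph{Generating functions for the number of curves on abelian surfaces}, Duke Math. J. 99 (1999).

\bibitem{BOPY} J.~Bryan, G.~Oberdieck, R.~Pandharipande and Q.~Yin, \emph{Curve counting on abelian surfaces and threefolds}, Algebr. Geom. 5 (2018).

\bibitem{De} O.~Debarre, \emph{On the Euler characteristic of generalized Kummer varieties}, Amer. J. Math. 121 (1999).

\bibitem{Go} L.~G\"ottsche, \emph{A conjectural generating function for numbers of curves on surfaces}, Comm. Math. Phys. 196 (1998).

\bibitem{HM} J.~Harris and I.~Morrison, \emph{Moduli of curves}, Graduate Texts in Mathematics 187, Springer, 1998.

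\bibitem{KST} M.~Kool, V.~Shende and R.~P.~Thomas, \emph{A short proof of the G\"ottsche conjecture}, Geom. Topol. 15 (2011).

\bibitem{KT} M.~Kool and R.~P.~Thomas, \emph{Reduced classes and curve counting on surfaces I: theory}, Algebr. Geom. 1 (2014).

\bibitem{Ob} G.~Oberdieck, \emph{Gromov--Witten theory and Noether--Lefschetz theory for holomorphic-symplectic varieties}, Forum Math. Sigma 10 (2022).

\bibitem{Tz} Y.-J.~Tzeng, \emph{A proof of the G\"ottsche--Yau--Zaslow formula}, J. Differential Geom. 90 (2012).

\end{thebibliography}

\end{document}
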